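\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rtg}{\Gamma(n,p)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Collapse of the random triangular group]
{An elementary proof of the sharp threshold\\
for collapse of the random triangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{random group, collapse, sharp threshold, third moment}
\subjclass[2020]{Primary: 20P05; secondary: 05C80, 20F05}

\begin{abstract}
Antoniuk, Friedgut and \L uczak proved that triviality of the random
triangular group $\rtg$ has a sharp threshold. We give a short,
self-contained proof. A direct estimate of a third moment takes the
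place of Friedgut's criterion, and no hyperbolic geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $n$ generators, and call the elements of
$S\cup S^{-1}$ \textit{letters}. Write $W$ for the set of cyclically
reduced words of length three, so that $abc\in W$ when $a\ne b^{-1}$
and $c\notin\{a^{-1},b^{-1}\}$. A subset of a finite set is
\textit{$p$-random} if it contains each element independently with
probability $p$. The \textit{random triangular group} is
$\rtg=\pres{S}{R}$, where $R$ is a $p$-random subset of $W$. We say that
an event holds \textit{asymptotically almost surely} (a.a.s.) if its
probability is $1-o(1)$ as $n\to\infty$.

By the work of \.Zuk~\cite{Z} and Ollivier~\cite{O}, for each fixed
$\gamma>0$ the group $\rtg$ is a.a.s.\ infinite when
$p\le n^{-3/2-\gamma}$ and a.a.s.\ trivial when $p\ge n^{-3/2+\gamma}$.
Antoniuk, \L uczak and \'Swi\k{a}tkowski~\cite{ALS} lowered the second
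bound to a constant multiple of $n^{-3/2}$. Antoniuk, Friedgut and
\L uczak~\cite{AFL} then showed that the transition is sharp. Our purpose
is to give a simpler proof of their theorem.

\begin{theorem}[\cite{AFL}]\label{th:main}
There is a function $\tilde c(n)$ with the following property. For every
constant $\eps>0$, the group $\rtg$ is a.a.s.\ non-trivial if
$p\le(1-\eps)\tilde c(n)n^{-3/2}$, and a.a.s.\ trivial if
$p\ge(1+\eps)\tilde c(n)n^{-3/2}$.
\end{theorem}

We keep the plan of~\cite{AFL}. If the threshold were not sharp, a few
fixed relators would noticeably raise the probability of collapse; but
they can do no more than a slight increase of $p$. In~\cite{AFL} each half
of this plan rests on a substantial theorem. The first uses Friedgut's
criterion~\cite{Fr}, adapted from graphs to presentations. The second uses
the location $n^{-3/2+o(1)}$ of the threshold, whose proof involves van
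Kampen diagrams and the local to global principle for hyperbolicity.
We use neither theorem.

For the first half we give a direct proof of the following statement.
Let $\Omega$ be a finite set, let $f\colon 2^\Omega\to\{0,1\}$ be increasing
and non-constant, and let $X$ be a $p$-random subset of $\Omega$. For
$D\subseteq\Omega$ put
\[ h(p)=\E f(X),\qquad h(p\mid D)=\E f(X\cup D). \]

\begin{theorem}\label{th:boost}
If $0<p\le1/2$ and $p\,h'(p)\le K\,h(p)(1-h(p))$, then there is a non-empty
set $D\subseteq\Omega$ such that
\[ h(p\mid D)\ge h(p)+2^{|D|-12K}. \]
\end{theorem}

Results of this type go back to Bourgain's appendix to~\cite{Fr}, and
Theorem~\ref{th:boost} is an explicit form of the version due to Keevash,
Lifshitz, Long and Minzer~\cite{KLLM}. They derive it from their
hypercontractive inequality for global functions, which they prove by
replacing coordinates one at a time until classical hypercontractivity
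applies. That inequality was sharpened in~\cite{KLM}, and it underlies the
recent proof in~\cite{FM} of a much stronger structure theorem of Liu and
Meng~\cite{LM}. Our observation is that Theorem~\ref{th:boost} needs none
of this machinery. The first derivatives of an increasing function are
non-negative, so it is enough to control a \textit{third} moment, without
absolute values. Once expanded, this moment is bounded by the inequality
$\tr M^3\le(\tr M^2)^{3/2}$ for symmetric matrices.

In Section~\ref{sec:main} we deduce Theorem~\ref{th:main} from
Theorem~\ref{th:boost}. The comparison between fixed and random relators
is arranged there so that it works whenever $n^{-2}\ll p\le n^{-4/3}$, and
simple counting places the threshold in this range. In
Section~\ref{sec:boost} we prove Theorem~\ref{th:boost}. Neither proof
relies on any of the results quoted above.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

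In this section $\Omega=W$, and $f(R)=1$ means that $\pres{S}{R}$ is
trivial. Thus $h(p)$ is the probability that $\rtg$ is trivial; it is a
polynomial in $p$, non-decreasing on $[0,1]$. We begin with crude bounds on
the threshold. The second of them uses, as does~\cite{ALS}, the fact that
two relators $abx$ and $aby$ with the same \textit{prefix} $ab$ imply $x=y$.

\begin{lemma}\label{lem:crude}
We have $h\big(\frac{\log n}{25n^2}\big)\to0$ and $h(n^{-4/3})\to1$.
\end{lemma}

\begin{proof}
Let $p=\log n/(25n^2)$, and let $Y$ count the generators involved in no
relator. If $Y>0$, then $\rtg$ maps onto $\mathbb Z$. A generator is involved
in at most $24n^2$ words, and two generators are involved together in at
most $48n$ words. So $\E Y\ge n(1-p)^{24n^2}\to\infty$, and by Chebyshev's
inequality
\[ \Pr(Y=0)\le 1/\E Y+(1-p)^{-48n}-1\to0. \]

Now let $p=n^{-4/3}$, and fix a set $A$ of $j$ letters, $1\le j\le n$. At
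least $n(n-1)$ prefixes $ab$ satisfy $a\ne b^{-1}$ and
$a^{-1},b^{-1}\notin A$. For each of them, independently, $R$ contains words
$abx$ and $aby$ with $x\in A$ and $y\notin A$ with probability at least
\[ \big(1-(1-p)^j\big)\big(1-(1-p)^{n-2}\big)=(1-o(1))\,jnp^2, \]
uniformly in $j$. Hence the probability that some such set $A$ has no letter
equal in $\rtg$ to a letter outside $A$ is at most
$\sum_{j\ge1}(2n)^j\exp(-jn^{1/3}/2)=o(1)$. So a.a.s.\ all letters represent
the same element $g$. Then $g=g^{-1}$, and any relator gives $g^3=1$, so $g=1$.
\end{proof}

Next we compare fixed relators with random ones. Two ideas come
from~\cite{AFL}: we kill all generators involved in the fixed relators, and we
imitate the resulting relations of length two by relators with a common
prefix. We treat these relations as independent samples, so we need not
examine the graphs that they form.

\begin{lemma}\label{lem:compare}
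There is an absolute constant $C$ such that, whenever $d=n^2p$ satisfies
$C\le d\le n^{2/3}$, every non-empty $D\subseteq W$ satisfies
\[ h(p\mid D)\le h\big((1+d^{-1/4})p\big)+C|D|^2d^{-1/4}. \]
\end{lemma}

\begin{proof}
We take $C$ large, so that $d$ and $n\ge d^{3/2}$ are large. We may assume
that $|D|\le d^{1/8}$, since otherwise the right-hand side exceeds $1$. Let
$Z$ be the set of generators involved in $D$, and let
$\ell=|Z|\le3|D|\le n/2$. Let $V$ be the set of letters outside
$Z\cup Z^{-1}$, so that $n\le|V|\le2n$, and let $R_0$ consist of the words of
$R$ with all three letters in $V$.

Put $m=\lceil d^{5/4}\rceil$. Let $(x_i,y_i)$, $1\le i\le m$, be uniformly
random ordered pairs of distinct letters of $V$, independent of each other
and of $R_0$. Denote by $\pi$ the probability that the group
\[ G=\pres{S\setminus Z}{R_0,\ x_1=y_1,\dots,x_m=y_m} \]
is trivial. It suffices to show, with absolute implied constants, that
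\begin{align}
 h(p\mid D)&\le\pi+O(\ell^2d^{-1/4}),\label{eq:fixed}\\
 \pi&\le h(p+\delta)+O(\ell d^{-1/4}),
 \qquad\text{where }\delta=d^{-1/4}p.\label{eq:random}
\end{align}

To prove \eqref{eq:fixed}, consider the quotient $\pres{S}{R\cup Z}$ of
$\pres{S}{R\cup D}$, in which the generators in $Z$ are killed. Relators with
no letter in $V$ disappear. The probability that some relator has exactly one
letter in $V$ is at most $24\ell^2np\le24\ell^2d^{-1/2}$. Let $U\subseteq W$ be
the set of words with exactly two letters in $V$. These are the cyclic shifts
of the words $zxy^{-1}$ with $z\in Z\cup Z^{-1}$ and distinct $x,y\in V$. Such
a word becomes the relation $x=y$, and every ordered pair $(x,y)$ arises from
exactly $6\ell$ words.

We may generate $R\cap U$ as the set of the first $N$ terms of a sequence of
independent uniform elements of $U$, where $N$ is an independent Poisson
variable with mean $-|U|\log(1-p)\le48\ell d$. Let $(x_i,y_i)$ be the pair
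arising from the $i$th term. If $N\le m$ and no relator has exactly one letter
in $V$, then $G$ is a quotient of $\pres{S}{R\cup Z}$, and hence of
$\pres{S}{R\cup D}$. Since $\Pr(N>m)\le48\ell d^{-1/4}$ by Markov's
inequality, \eqref{eq:fixed} follows.

To prove \eqref{eq:random}, we generate the pairs in another way. Let $Q$ be a
$\delta$-random subset of $\{abx: a,b\in S,\ x\in V\}$, independent of $R$. The
words of $Q$ need not be cyclically reduced. By monotonicity, the group
\[ \Gamma'=\pres{S}{R\cup(Q\cap W)} \]
is trivial with probability at most $h(p+\delta)$. Call a prefix
\textit{repeated} if at least two words of $Q$ begin with it. Each of the
$n^2$ prefixes is repeated, independently, with probability at least
$\binom{|V|}{2}\delta^2(1-\delta)^{|V|}\ge n^2\delta^2/4$. So the number of
repeated prefixes is binomial with mean at least $d^{3/2}/4\ge2m$. By
Chebyshev's inequality it is at least $m$ with probability $1-O(d^{-3/2})$.

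Condition on the set of repeated prefixes, and suppose that it has $m$
distinct members $a_1b_1,\dots,a_mb_m$. For each $i$ choose uniformly an
ordered pair of distinct words $a_ib_ix_i$, $a_ib_iy_i$ of $Q$. The pairs
$(x_i,y_i)$ are independent of each other and of $R$, and they are uniform by
symmetry. Hence the group $G$ that they define is trivial with probability
$\pi$. Moreover:
\begin{enumerate}
\item[(i)] all $2m$ chosen words lie in $W$, that is,
$x_i,y_i\notin\{a_i^{-1},b_i^{-1}\}$ for all $i$, except with probability at
most $4m/n=O(d^{-1/4})$;
\item[(ii)] for every $z\in Z$ there is a word $zab\in R$ with
$a,b\in S\setminus Z$, except with probability at most
$\ell(1-p)^{n^2/4}\le\ell e^{-d/4}$.
\end{enumerate}
Under (i), all defining relations of $G$ hold in $\Gamma'$. If in addition $G$
is trivial, then every generator in $S\setminus Z$ is trivial in $\Gamma'$, and
under (ii) so is every generator in $Z$. This proves \eqref{eq:random}.
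\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For large $n$ choose $p_c$ with $h(p_c)=1/2$, and set
$\tilde c(n)=n^{3/2}p_c$. Suppose that the assertion fails for some $\eps$,
which by monotonicity we may take in $(0,1)$. Then there is
$\alpha\in(0,1/2)$ such that, for infinitely many $n$, either $p_0=p_c$ or
$p_0=(1-\eps)p_c$ satisfies
\[ \alpha\le h(p_0)\le h\big((1+\eps)p_0\big)\le1-\alpha. \]
Take such an $n$, large in terms of $\alpha$, and let $p$ be a point at which
$h(q)-q/(\eps p_0)$ attains its maximum over $q\in[p_0,1]$. Comparison with
$q=p_0$ gives $p\le(1+\eps)p_0$, so $\alpha\le h(p)\le1-\alpha$. By
Lemma~\ref{lem:crude}, $d=n^2p$ satisfies $(\log n)/25\le d\le n^{2/3}$.
Comparison with $q=(1+t)p$ gives
\begin{equation}\label{eq:slow}
 h\big((1+t)p\big)-h(p)\le2t/\eps\qquad\text{for }0\le t\le1.
\end{equation}
In particular $p\,h'(p)\le2/\eps$, and Theorem~\ref{th:boost} applies with
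$K=4/(\alpha\eps)$. For the set $D$ that it provides,
Lemma~\ref{lem:compare} and \eqref{eq:slow} yield
\[ 2^{|D|-12K}\le h(p\mid D)-h(p)\le\big(2/\eps+C|D|^2\big)d^{-1/4}. \]
As $|D|^2\le2^{|D|+1}$, we obtain
\begin{equation}\label{eq:final}
 d^{1/4}\le(2/\eps+2C)\,2^{48/(\alpha\eps)}.
\end{equation}
For large $n$ this contradicts $d\ge(\log n)/25$.
\end{proof}

\section{Proof of Theorem~\ref{th:boost}}\label{sec:boost}

We first fix some standard notation. Put $\sigma=\sqrt{p(1-p)}$, and for
$w\in\Omega$ let $\chi_w(X)=(\mathbf 1_{w\in X}-p)/\sigma$. These variables
are independent, with
\[ \E\chi_w=0,\qquad\E\chi_w^2=1,\qquad
   0\le\E\chi_w^3=(1-2p)/\sigma\le1/\sigma. \]
The products $\chi_T=\prod_{w\in T}\chi_w$, $T\subseteq\Omega$, therefore form
an orthonormal basis, and every $g\colon2^\Omega\to\mathbb R$ can be written
as $g=\sum_T\hat g(T)\chi_T$. Let
$\partial_wg(X)=g(X\cup\{w\})-g(X\setminus\{w\})$, and let $\partial_D$ be the
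composition of the operators $\partial_w$, $w\in D$. Since
$\partial_w\chi_w=1/\sigma$, we have
\begin{equation}\label{eq:der}
 \sigma^{|D|}\,\partial_Dg=\sum_{T\supseteq D}\hat g(T)\chi_{T\setminus D}.
\end{equation}
Finally, put
\[ g^*=\sum_T2^{-|T|}\hat g(T)\chi_T. \]
Thus $g^*(X)$ is the expected value of $g$ after each coordinate of $X$ has
been resampled, independently, with probability $1/2$. In particular
$\E g^*=\E g$, and $g^*\ge0$ whenever $g\ge0$.

The next lemma plays the part of the hypercontractive inequality
of~\cite{KLLM}. Its proof borrows a classical device for moments of Gaussian
polynomials: expand, and record which factors share each variable.

\begin{lemma}\label{lem:cube}
Let $\beta\ge0$, and suppose that $\E(\partial_Dg)^2\le16^{|D|}\beta^2$ for
all $D\subseteq\Omega$, including $D=\emptyset$. Then
$\E(g^*)^3\le\beta\,\E g^2$.
\end{lemma}

\begin{proof}
The expectation $\E\chi_{T_1}\chi_{T_2}\chi_{T_3}$ vanishes if some element
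lies in exactly one of $T_1,T_2,T_3$. Otherwise there are unique pairwise
disjoint sets $D,A_1,A_2,A_3$ with
\[ T_1=D\cup A_1\cup A_2,\quad T_2=D\cup A_2\cup A_3,\quad
   T_3=D\cup A_3\cup A_1, \]
and the expectation lies between $0$ and $\sigma^{-|D|}$. For each $D$ define
a symmetric matrix $M_D$, indexed by the subsets of $\Omega\setminus D$, as
follows. If $A\cap B=\emptyset$, then $M_D(A,B)=2^{-|T|}|\hat g(T)|$ with
$T=D\cup A\cup B$. All other entries are $0$. Expanding the cube, we get
\[ \E(g^*)^3\le\sum_D\sigma^{-|D|}\tr M_D^3
            \le\sum_D\sigma^{-|D|}\big(\tr M_D^2\big)^{3/2}, \]
where the second inequality holds because the eigenvalues of $M_D$ are real.

Now $\tr M_D^2$ is the sum of the squares of the entries of $M_D$, and each
$T\supseteq D$ accounts for $2^{|T|-|D|}$ entries. Hence
\[ \tr M_D^2=2^{-|D|}\sum_{T\supseteq D}2^{-|T|}\hat g(T)^2
   \le4^{-|D|}\sigma^{2|D|}\,\E(\partial_Dg)^2\le(2\sigma)^{2|D|}\beta^2, \]
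by \eqref{eq:der} and the assumption. We use this bound for
$(\tr M_D^2)^{1/2}$ and the exact formula for the remaining factor
$\tr M_D^2$. This gives
\[ \E(g^*)^3\le\beta\sum_D\sum_{T\supseteq D}2^{-|T|}\hat g(T)^2
   =\beta\sum_T\hat g(T)^2=\beta\,\E g^2. \qedhere \]
\end{proof}

Following the scheme of Kahn, Kalai and Linial~\cite{KKL}, also used
in~\cite{KLLM}, we apply the lemma to each first derivative of $f$ and add up
the results.

\begin{proof}[Proof of Theorem~\ref{th:boost}]
Put
\[ \eta=\max_{D\ne\emptyset}\,2^{-|D|}\big(h(p\mid D)-h(p)\big). \]
We have to show that $\eta\ge2^{-12K}$.

For $D\ne\emptyset$, the value $\partial_Df(X)$ is the alternating sum of the
numbers $f((X\setminus D)\cup A)$, $A\subseteq D$. Its absolute value is at
most $2^{|D|-1}$, and since $f$ is increasing, it is zero unless
$f(X\cup D)\ne f(X\setminus D)$. This last event is independent of $X\cap D$.
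Conditioning on $X\cap D=\emptyset$, we see that its probability is at most
$(1-p)^{-|D|}(h(p\mid D)-h(p))\le4^{|D|}\eta$. Therefore
\begin{equation}\label{eq:small}
 \E(\partial_Df)^2\le16^{|D|}\eta/4.
\end{equation}

Fix $w\in\Omega$ and let $g=\partial_wf$, which takes only the values $0$ and
$1$. We have $\partial_Dg=0$ if $w\in D$, and
$\partial_Dg=\partial_{D\cup\{w\}}f$ otherwise. By \eqref{eq:small},
Lemma~\ref{lem:cube} applies with $\beta=2\sqrt\eta$. As $g^*\ge0$ and
$\E g^*=\E g=\E g^2$, the Cauchy--Schwarz inequality gives
\[ \E(g^*)^2\le\big(\E g^*\cdot\E(g^*)^3\big)^{1/2}
            \le\sqrt2\,\eta^{1/4}\,\E g^2. \]
Multiply by $\sigma^2$, express both sides by means of \eqref{eq:der}, and sum
over $w$. The result is
\begin{equation}\label{eq:sum}
 \sum_T|T|\,4^{1-|T|}\hat f(T)^2\le\sqrt2\,\eta^{1/4}\sum_T|T|\,\hat f(T)^2.
\end{equation}

Differentiating $\E f(X)$ with respect to the probability of each element in
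turn gives $h'(p)=\sum_w\E\,\partial_wf$ (the Margulis--Russo formula). Hence
\[ \sum_T|T|\,\hat f(T)^2=\sigma^2\sum_w\E(\partial_wf)^2
   =\sigma^2h'(p)\le Kv, \]
where $v=h(p)(1-h(p))=\sum_{T\ne\emptyset}\hat f(T)^2$ is the variance of $f$.
So the weights $\hat f(T)^2/v$ define a probability distribution on non-empty
sets, under which $|T|$ has mean at most $K$. Since $|T|\ge1$ and the function
$4^{1-x}$ is convex and decreasing, Jensen's inequality shows that the
left-hand side of \eqref{eq:sum} is at least $4^{1-K}v$. Thus
$4^{1-K}\le\sqrt2\,\eta^{1/4}K$. As $K\le2^K$, we conclude that
$\eta^{1/4}\ge8^{-K}$, which is the required bound.
\end{proof}

We end with a remark on the width of the threshold. Inequality
\eqref{eq:final} was derived for all $n$ large in terms of $\alpha$, uniformly
in $\eps\in(0,1)$. If we do invoke the theorem of \.Zuk and Ollivier quoted in
the introduction, then $d\ge n^{2/5}$, and \eqref{eq:final} forces
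$\eps=O(1/\log n)$ for each fixed $\alpha$. Hence Theorem~\ref{th:main}
remains true for every $\eps=\eps(n)$ with $\eps\log n\to\infty$. The argument
does not decide whether $\tilde c(n)$ tends to a positive limit, as
conjectured in~\cite{AFL}.

\end{document}
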